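\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mn}{\mathbb N}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\Xw}{X^{\omega\text{-}w}}

\title{Self-convergent sequences, first countability\\
and $\omega$-well-filtered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a sequence self-convergent if it converges to each of its own terms.
We show that a $T_0$ space is $\omega$-well-filtered iff every such sequence
has a generic point. The easy half of this criterion gives a short proof of
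the theorem of Xu, Shen, Xi and Zhao that irreducible closed sets are directed
in first countable $\omega$-well-filtered spaces, so that first countable
well-filtered spaces are sober. The whole criterion gives their theorems on
core compactness, reflections and products, each in a few lines and without
Rudin sets.
\end{abstract}

\section{Introduction}

Sober spaces are well-filtered and well-filtered spaces are $d$-spaces, and a
recurring question in domain theory is when these implications can be reversed
(see \cite{redbook}). Xu, Shen, Xi and Zhao \cite{XSXZ} approached it through
$\omega$-well-filtered spaces. Their main theorem \cite[Theorems 4.1 and
4.2]{XSXZ} says that the irreducible closed subsets of a first countable
$\omega$-well-filtered space are directed. Consequently, for first countable
$T_0$ spaces, being sober, being well-filtered and being an
$\omega$-well-filtered $d$-space are the same property. They also showed that
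core compact $\omega$-well-filtered spaces are locally compact. This gave
another solution of the Jia--Jung problem, first solved by Lawson, Wu and Xi
\cite{LWX}.

In this paper we derive these results from one criterion: a $T_0$ space is
$\omega$-well-filtered iff each sequence converging to all of its own terms has
a generic point. The main theorem needs only the easy half, and the whole proof
of directedness consists of Lemma \ref{key} and the proof of Theorem
\ref{main}. The shortest earlier proof we know is the original one. It carries
two given points through a recursion alongside an auxiliary sequence, proves
that the tails of the sequence are compact, and then returns to the
neighborhood bases of the two points to obtain their upper bound. Here the two
points are the first two terms of the sequence. The recursion then has a single
requirement, the bases are used only once, and one property of the sequence
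gives both the compactness and the upper bound. The diagonal choice and the
compact tails come from \cite{XSXZ}, so for this theorem we offer a shorter
form of their method, not an unrelated one.

The criterion has several predecessors. Nets converging to all of their terms
are the observative nets with which S\"underhauf \cite{Sun} characterized
sobriety. De Brecht \cite{deB} showed that a countably based non-sober $T_0$
space contains a copy of $\mn$ with the cofinite or the Scott topology. Using
his work, Miao, Jia, Shen and Li \cite{MJSL} characterized
$\omega$-well-filteredness by excluding these two spaces as Skula closed
subspaces. Theirs is the closest result to our criterion, and self-convergent
sequences occur implicitly in its proof. We need neither de Brecht's
classification nor the Skula topology. The equivalence of (1) and (3) in
Theorem \ref{criterion} is due to Goubault-Larrecq \cite{GL} and to Shen, Xi,
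Xu and Zhao \cite[Theorem 3.6]{SXXZ}, and our use of Zorn's Lemma is a
compressed version of theirs.

The saving is largest for the $\omega$-well-filtered reflection and for
products. In \cite{XSXZ} these are reached through $\omega$-Rudin sets, a
second application of Zorn's Lemma and a series of lemmas on irreducible sets
and power spaces. We keep the reflection constructed there, but verify both
results directly from the criterion.

\section{Preliminary}

This section fixes the terminology and states the two classical facts that we
use without proof. All spaces are $T_0$, and $\mn=\{0,1,2,\ldots\}$.

A space $X$ carries its \emph{specialization order}: $x\leq y$ iff every open
set containing $x$ contains $y$. Thus $\overline{\{x\}}=\da x$. Upper sets are
called \emph{saturated}; they are exactly the intersections of open sets. A
nonempty set $A$ is \emph{irreducible} if, whenever finitely many open sets
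each meet $A$, so does their intersection.

We call $z$ a \emph{generic point} of a subset $S$ if
$\overline{\{z\}}=\overline S$. This is equivalent to each of the following
conditions:
\begin{enumerate}[(a)]
\item $z$ is an upper bound of $S$ and $z\in\overline S$;
\item an open set contains $z$ iff it meets $S$.
\end{enumerate}
A generic point of $S$ is the least upper bound of $S$, and by (b) continuous
mappings preserve generic points. A generic point of a sequence means one of
its set of terms.

The space $X$ is \emph{sober} if every irreducible closed set has a generic
point. It is a \emph{$d$-space} if every directed set $D$ has a supremum all of
whose open neighborhoods meet $D$, that is, if every directed set has a generic
point. It is \emph{well-filtered} if an open set containing the intersection of
a filtered family of compact saturated sets always contains a member of the
family. Equivalently, a closed set meeting every member meets the intersection.
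Requiring this only for countable families defines
\emph{$\omega$-well-filtered} spaces. It suffices to test decreasing sequences,
since a countable filtered family contains a cofinal one.

For saturated sets $S$ and $T$, write $S\ll T$ if every open cover of $T$ has a
finite subfamily covering $S$. This implies $S\subseteq T$. The space $X$ is
\emph{core compact} if for every open $U$ and $x\in U$ there is an open $V$
with $x\in V\ll U$. It is \emph{locally compact} if every point has a base of
compact neighborhoods.

\begin{lemma}[{\cite[Theorems I-1.9 and II-1.21]{redbook}}]\label{classical}
\leavevmode
\begin{enumerate}[\rm (1)]
\item If $V\ll U$ are open sets of a core compact space, then $V\ll U'\ll U$
for some open $U'$.
\item Sober spaces are well-filtered.
\end{enumerate}
\end{lemma}

\section{Self-convergent sequences and $\omega$-well-filtered spaces}

\begin{definition}
A sequence $(x_n)_{n\in\mn}$ is \emph{self-convergent} if every open set that
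contains one of its terms contains $x_n$ for all large $n$.
\end{definition}

Continuous images of self-convergent sequences are clearly self-convergent.

\begin{lemma}\label{key}
In an $\omega$-well-filtered space, every self-convergent sequence $(x_n)$ has
a generic point.
\end{lemma}

\begin{proof}
Put $K_n=\ua\{x_k:k\geq n\}$. An open set containing a term contains some
$K_m$. Hence $K_n$ is compact: in an open cover, a member containing $x_n$
contains some $K_m$, and the rest of $K_n$ lies above finitely many terms. Each
$K_n$ meets $C=\overline{\{x_k:k\in\mn\}}$, so there is a point
$z\in C\cap\bigcap_n K_n$. Every open set containing $x_i$ contains some $K_m$,
and hence $z$. So $x_i\leq z$ for all $i$.
\end{proof}

Directedness in Section 4 depends on nothing else. The other applications use
the following converse.

\begin{theorem}\label{criterion}
The following are equivalent for a space $X$:
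\begin{enumerate}[\rm (1)]
\item $X$ is $\omega$-well-filtered.
\item Every self-convergent sequence in $X$ has a generic point.
\item If $S_0\gg S_1\gg\cdots$ are saturated and $W\supseteq\bigcap_n S_n$ is
open, then $W$ contains some $S_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): This is Lemma \ref{key}.

(2) $\Rightarrow$ (3): Suppose that $W$ contains no $S_n$. If the union of a
nonempty chain of open sets contains $S_n$, then a member of the chain contains
$S_{n+1}$. So Zorn's Lemma gives a maximal open set $V\supseteq W$ containing
no $S_n$. Pick $x_n\in S_n\setminus V$. If an open set $U$ contains a term,
then $U\cup V$ is strictly larger than $V$ and so contains some $S_m$, whence
$x_n\in U$ for all $n\geq m$. Thus $(x_n)$ is self-convergent. Its generic
point lies above every $x_n$, hence in $\bigcap_n S_n\subseteq V$. Then $V$
contains a term, a contradiction.

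(3) $\Rightarrow$ (1): A decreasing sequence of compact saturated sets
satisfies $K_0\gg K_1\gg\cdots$.
\end{proof}

\begin{theorem}[\cite{XSXZ}]\label{core}
Core compactness and local compactness are equivalent for
$\omega$-well-filtered spaces.
\end{theorem}

\begin{proof}
Let $X$ be core compact and $x\in V\ll U$, with $U$ and $V$ open. Lemma
\ref{classical}(1) gives open sets $U=U_0\gg U_1\gg\cdots$ with $V\ll U_n$ for
all $n$. Then $K=\bigcap_n U_n$ satisfies $V\subseteq K\subseteq U$. By Theorem
\ref{criterion}(3), an open cover of $K$ covers some $U_n$, so finitely many of
its members cover $U_{n+1}\supseteq K$. Thus $K$ is a compact neighborhood of
$x$ in $U$. The converse holds in any space, since
$\operatorname{int}K\ll U$ whenever $K\subseteq U$ is compact.
\end{proof}

\begin{corollary}[\cite{LWX,XSXZ}]
Core compact well-filtered spaces are sober.
\end{corollary}

\begin{proof}
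Such a space is locally compact, and the classical argument applies. Let $A$ be
irreducible and closed, and let $\mathcal K$ consist of the compact saturated
sets whose interiors meet $A$. Every open set meeting $A$ contains a member of
$\mathcal K$, so $\mathcal K$ is filtered by irreducibility. Take
$z\in A\cap\bigcap\mathcal K$. An open set contains $z$ iff it meets $A$.
\end{proof}

\section{First countable $\omega$-well-filtered spaces}

We come to the main theorem. The idea is that any two points of an irreducible
set begin a self-convergent sequence in that set.

\begin{theorem}[\cite{XSXZ}]\label{main}
If $X$ is first countable and $\omega$-well-filtered, then the closure of every
irreducible subset of $X$ is directed.
\end{theorem}

\begin{proof}
The closure $A$ is again irreducible. Fix a decreasing open neighborhood base
$(U_n(x))_{n\in\mn}$ at each point $x$. Given $x_0,x_1\in A$, use
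irreducibility to choose successively
\[
x_n\in A\cap U_n(x_0)\cap\cdots\cap U_n(x_{n-1})\qquad(n\geq 2).
\]
For each $i$ we have $x_n\in U_n(x_i)$ for all large $n$, so $(x_n)$ is
self-convergent. By Lemma \ref{key} it has a generic point, which lies in $A$
and above $x_0$ and $x_1$.
\end{proof}

\begin{theorem}[\cite{XSXZ}]\label{main2}
The following are equivalent for a first countable space $X$:
\begin{enumerate}[\rm (1)]
\item $X$ is sober.
\item $X$ is well-filtered.
\item $X$ is an $\omega$-well-filtered $d$-space.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): This is Lemma \ref{classical}(2).

(2) $\Rightarrow$ (3): If $D$ is directed, the compact saturated sets $\ua d$
$(d\in D)$ form a filtered family and all meet $\overline D$. So $\overline D$
contains an upper bound of $D$, which is a generic point of $D$.

(3) $\Rightarrow$ (1): An irreducible closed set is directed by Theorem
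\ref{main}, so it has a generic point.
\end{proof}

\begin{remark}
By Theorem \ref{criterion}, Lemma \ref{key} expresses exactly the hypothesis of
$\omega$-well-filteredness. What Theorem \ref{main} adds to that hypothesis is
only the displayed recursion.
\end{remark}

\section{$\omega$-well-filtered reflections and products}

In this section, we apply Theorem \ref{criterion}(2) to the two remaining
principal results of \cite{XSXZ}.

\begin{definition}[\cite{XSXZ}]
A closed set $A\subseteq X$ is \emph{$\omega$-well-filtered determined} if
$f(A)$ has a generic point, denoted by $f^*(A)$, for every continuous mapping
$f$ from $X$ to an $\omega$-well-filtered space. Let $\Xw$ be the set of all
such $A$. For open $U\subseteq X$, put
$\Diamond U=\{A\in\Xw:A\cap U\neq\emptyset\}$.
\end{definition}

By condition (b) for generic points, every open set $V$ of the codomain of $f$
satisfies
\begin{equation}\label{star}
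(f^*)^{-1}(V)=\Diamond f^{-1}(V).
\end{equation}

Each $A\in\Xw$ is irreducible. Indeed, $A$ is nonempty, since the empty set has
no generic point. If open sets $U$ and $U'$ meet $A$, let
$f=(\chi_U,\chi_{U'})$ map $X$ to the square of the Sierpi\'nski space, which
is finite and so $\omega$-well-filtered. Then $f^*(A)$ is the open point
$(1,1)$, so $A$ meets $U\cap U'$.

It follows that the sets $\Diamond U$ form a topology on $\Xw$. This topology
is $T_0$, because a closed set is determined by the open sets meeting it. For
$x\in X$ we have $\da x\in\Xw$ and $f^*(\da x)=f(x)$. The mapping
$\eta:X\to\Xw$, $x\mapsto\da x$, is continuous, since
$\eta^{-1}(\Diamond U)=U$.

\begin{theorem}[\cite{XSXZ}]
The space $\Xw$ is $\omega$-well-filtered, and every continuous mapping
$f:X\to Y$ with $Y$ $\omega$-well-filtered equals $g\circ\eta$ for exactly one
continuous $g:\Xw\to Y$. That is, $\langle\Xw,\eta\rangle$ is the
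$\omega$-well-filtered reflection of $X$.
\end{theorem}

\begin{proof}
The mapping $f^*$ is continuous by \eqref{star}, and $f^*\circ\eta=f$. Suppose
that $g$ is continuous and $g\circ\eta=f$. For open $V\subseteq Y$, write
$g^{-1}(V)=\Diamond U$. Applying $\eta^{-1}$ gives $U=f^{-1}(V)$, so
$g^{-1}(V)=(f^*)^{-1}(V)$. As $Y$ is $T_0$, we get $g=f^*$.

Now let $(A_n)$ be self-convergent in $\Xw$, and put
$A=\overline{\bigcup_n A_n}$. For any $f$ as in the statement, $(f^*(A_n))$ is
self-convergent, so it has a generic point $y$. For open $V\subseteq Y$,
\[
y\in V\iff\text{some }f^*(A_n)\in V
\iff\text{some }A_n\text{ meets }f^{-1}(V)
\iff f(A)\text{ meets }V.
\]
So $y$ is a generic point of $f(A)$, and hence $A\in\Xw$. Since
$A\in\Diamond U$ iff some $A_n\in\Diamond U$, the point $A$ is a generic point
of $(A_n)$. By Theorem \ref{criterion}, $\Xw$ is $\omega$-well-filtered.
\end{proof}

\begin{theorem}[\cite{XSXZ}]
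A product $X=\prod_{i\in I}X_i$ of nonempty spaces is $\omega$-well-filtered
iff all its factors are.
\end{theorem}

\begin{proof}
We use Theorem \ref{criterion}(2) in both directions. Let $p_i:X\to X_i$ be the
projections. Suppose that the factors are $\omega$-well-filtered and that
$(x_n)$ is self-convergent in $X$. Let $z_i$ be the generic point of
$(p_i(x_n))_n$. Every open neighborhood of $z_i$ contains a term of this
sequence, so the sequence converges to $z_i$. Therefore $z=(z_i)_{i\in I}$ is
both a limit and an upper bound of $(x_n)$, and so is a generic point.

Conversely, let $X$ be $\omega$-well-filtered. Fixing the other coordinates
gives a continuous $s:X_i\to X$ with $p_i\circ s=\mathrm{id}$. If $(y_n)$ is
self-convergent in $X_i$, then $(s(y_n))$ has a generic point $z$, and $p_i(z)$
is a generic point of $(y_n)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{deB} M. de Brecht, A generalization of a theorem of Hurewicz for
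quasi-Polish spaces, Log. Methods Comput. Sci. 14(1) (2018); arXiv:1711.09326.

\bibitem{redbook} G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson,
M. Mislove, D. S. Scott, Continuous Lattices and Domains, Cambridge University
Press, 2003.

\bibitem{GL} J. Goubault-Larrecq, Core-compact+well-filtered T0=sober locally
compact, blog post, October 2019,
\texttt{https://topology.lmf.cnrs.fr/?p=2067}.

\bibitem{LWX} J. Lawson, G. Wu, X. Xi, Well-filtered spaces, compactness, and
the lower topology, Houston J. Math. 46 (2020) 283--294.

\bibitem{MJSL} H. Miao, X. Jia, A. Shen, Q. Li, $\omega$-well-filtered spaces,
revisited, arXiv:2409.01551.

\bibitem{SXXZ} C. Shen, X. Xi, X. Xu, D. Zhao, On open well-filtered spaces,
Log. Methods Comput. Sci. 16(4:18) (2020); arXiv:2001.07397.

\bibitem{Sun} P. S\"underhauf, Sobriety in terms of nets, Appl. Categ.
Structures 8 (2000) 649--653.

\bibitem{XSXZ} X. Xu, C. Shen, X. Xi, D. Zhao, First countability,
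$\omega$-well-filtered spaces and reflections, Topology Appl. 279 (2020)
107255.

\end{thebibliography}

\end{document}
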